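\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem*{vBKlemma}{The van den Berg--Kesten Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\Pr{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\lg{\textup{lg}}

\begin{document}

\title[The sharper threshold for bootstrap percolation]{A short proof of the sharper threshold for bootstrap percolation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravner, Holroyd and Morris showed that the critical probability for two-neighbour bootstrap percolation on an $n\times n$ square is $\pi^2/(18\log n)-(\log n)^{-3/2+o(1)}$, and located the second term to within a factor of order $(\log\log n)^3$. We give a short, self-contained proof of both bounds in their theorem, with the exponent $3$ reduced to $3/2$. The lower bound is a single induction on rectangles, and needs no hierarchies, no estimate for seeds and no reduction to a local model. All of the errors are absorbed by adding a small constant to the quadratic equation that defines Holroyd's cost function.
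\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In two-neighbour bootstrap percolation, a model which goes back to Chalupa, Leath and Reich~\cite{CLR}, some sites of $\ZZ^2$ are infected at the start, and any site with at least two infected neighbours becomes infected and stays so. We write $[X]$ for the \emph{closure} of $X\subset\ZZ^2$, the set of sites eventually infected when the initial set is $X$. Under the measure $\Pr_p$, the random set $A$ contains each site independently with probability $p$. Writing $[n]^2=\{1,\ldots,n\}^2$, the critical probability is
$$p_c([n]^2,2)\;:=\;\inf\Big\{p\,:\,\Pr_p\big(\big[A\cap[n]^2\big]=[n]^2\big)\ge 1/2\Big\}.$$

Aizenman and Lebowitz~\cite{AL} showed that $p_c([n]^2,2)$ has order $1/\log n$, and Holroyd~\cite{Hol} that it is asymptotic to $\lambda/\log n$, where $\lambda:=\pi^2/18$. The second term was bounded from one side by Gravner and Holroyd~\cite{GH1}, and from the other by Gravner, Holroyd and Morris~\cite{GHM}. Our purpose is to give a simple proof of the following statement. It contains Theorem~1 of~\cite{GHM}, which has $(\log\log n)^3$ in place of $(\log\log n)^{3/2}$.

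\begin{thm}\label{main}
For some constants $C,c>0$ and all large $n$,
$$\frac{\pi^2}{18\log n}-\frac{C(\log\log n)^{3/2}}{(\log n)^{3/2}}\;\le\;p_c([n]^2,2)\;\le\;\frac{\pi^2}{18\log n}-\frac{c}{(\log n)^{3/2}}.$$
\end{thm}

Sharper results are known, and it is the proof that is new here. The argument of~\cite{GHM} records the growth of a droplet in one of Holroyd's hierarchies, compares each hierarchy with a single rectangle (its pod) through a variational principle, and then counts hierarchies according to their number of large seeds, using a separate extremal estimate for the seeds. Hartarsky and Morris~\cite{HM} removed the factor of $\log\log n$ altogether by a much more elaborate version of this method. Hartarsky and Teixeira~\cite{HT} found a route without hierarchies, which leads to far more precise asymptotics. They first prove a priori bounds, using Holroyd's theorem and large deviation estimates, then reduce the problem to the local model of~\cite{GH2}, and finally analyse that model. Very recently Hartarsky, Maura and Teixeira~\cite{HMT} extended this approach to the modified model; their a priori bounds include a new proof of Holroyd's first-order result for that model.

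We shall instead prove directly, by induction, that a rectangle $R$ is internally spanned with probability at most about $e^{-\Phi(R)}$, for an explicit function $\Phi$. An internally spanned rectangle arises either from a smaller one, by crossing a thin frame, or from two smaller ones, neither of them tiny, which merge and then cross a thin frame. In each case the union bound costs only a power of $p$. With the natural choice of $\Phi$ there is nothing to pay this cost with, and error terms carried alongside $\Phi$ add up at every merger. The main idea is to put the error \emph{inside} the cost of crossing a line, by perturbing the equation that defines it. The perturbed cost is still convex and decreasing, so $\Phi$ is still essentially subadditive, and mergers are harmless. On the other hand, every frame now gains a large power of $p$. This works down to rectangles of size $\log(1/p)$, which is why no estimate for seeds is needed.

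Several ingredients are borrowed. Lemmas~\ref{gaps},~\ref{pi} and~\ref{split} are from~\cite{Hol}; the function $\Phi$ is the value of Holroyd's optimal path, computed for the perturbed cost; and Lemma~\ref{dich} is a variant of one step in his construction of hierarchies. Conditioning on the corners of a frame, and letting its width depend on the scale, follow~\cite{Hol,GH2,GHM}. Working directly with the decomposition of Lemma~\ref{split} is in the spirit of~\cite{HT,HMT}. For the upper bound we use the growth mechanism of~\cite{GH1}, with a recursion in place of the enumeration made there. Everything is proved below, except for the van den Berg--Kesten inequality.

Let us fix some notation. A \emph{rectangle} is a product of two non-empty finite intervals of integers. If $R$ has width $a$ and height $b$, then we write $\dim(R)=(a,b)$, $\phi(R)=a+b$ and $\lg(R)=\max\{a,b\}$. We say that $R$ is \emph{internally spanned} if $[A\cap R]=R$, and call this event $I(R)$. A pair $(S,T)$ of rectangles is a \emph{splitting} of the rectangle $U$ if $S$ and $T$ are at $\ell^1$-distance at most $2$, the smallest rectangle containing both is $U$, and neither is equal to $U$. In this case the width of $U$ exceeds the sum of the widths of $S$ and $T$ by at most $1$, and likewise for the heights.

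A set is \emph{occupied} if it meets $A$, and \emph{empty} otherwise. A \emph{double gap} in a sequence of rows or columns is a pair of adjacent empty ones. An internally spanned rectangle has no double gap, since the first site of a double gap to be infected would have at most one infected neighbour. Throughout, $p$ is sufficiently small, $q:=-\log(1-p)=p+O(p^2)$, and implicit constants are absolute. We write $x\wedge y$ for $\min\{x,y\}$.

Section~\ref{costsec} introduces $\Phi$, Section~\ref{framesec} bounds the probability of crossing a frame, and Section~\ref{splitsec} contains the deterministic part of the argument. Theorem~\ref{main} is proved in Section~\ref{proofsec}, and Section~\ref{Qsec} has some closing remarks.

\section{The cost of a rectangle}\label{costsec}

A set of $x$ sites is occupied with probability $u=u(x):=1-e^{-qx}$. Set
$$k:=100\log(1/p)\qquad\text{and}\qquad\eta:=8\sqrt{kp},$$
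and for real $x\ge0$ let $\beta=\beta(x)$ and $\gamma=\gamma(x)$ be the larger roots of
\begin{equation}\label{roots}
\beta^2=u\beta+u(1-u)\qquad\text{and}\qquad\gamma^2=u\gamma+u(1-u)+\eta.
\end{equation}
The first equation is Holroyd's. One may think of the second as allowing a double gap to be jumped at a price $\eta$. Explicitly,
$$2\beta=u+\sqrt{u(4-3u)}\qquad\text{and}\qquad2\gamma=u+\sqrt{u(4-3u)+4\eta}.$$
Both expressions are concave in $u\in[0,1]$, with non-negative derivative at $u=1$. Hence $\beta$ and $\gamma$ are concave, increasing functions of $x$. Note also that $u\le\beta\le\gamma$ and $\beta\le1$.

We first recall two facts about $\beta$ from~\cite{Hol}, with short proofs. (For evaluations of the integral in a similar vein, see~\cite{AEPR}.)

\begin{lemma}\label{gaps}
Let $\pi_r$ be the probability that a sequence of $r\ge0$ disjoint lines, each of $x\ge1$ sites, has no double gap. Then $\beta(x)^r\le\pi_r\le\beta(x)^{r-1}$.
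\end{lemma}

\begin{proof}
We have $\pi_0=\pi_1=1$ and $\pi_r=u\pi_{r-1}+u(1-u)\pi_{r-2}$. By~\eqref{roots}, the powers of $\beta$ satisfy the same recurrence.
\end{proof}

\begin{lemma}\label{pi}
$\displaystyle\int_0^\infty-\log\beta(x)\,dx=\lambda/q$.
\end{lemma}

\begin{proof}
Put $g(z)=-\log\beta(z/q)$. In terms of $\xi=e^{-z}$ and $\zeta=e^{-g(z)}$, the first equation in~\eqref{roots} reads $\xi^2+\xi\zeta+\zeta^2=\xi+\zeta$, so the graph of the decreasing function $g$ is symmetric about the diagonal. Substituting $\zeta=e^{-v}\xi$, we find that $g(z)=z+v$ when $e^{z}=(1-e^{-3v})/(1-e^{-2v})$. Slicing the area under the graph parallel to the diagonal gives
\[\int_0^\infty g(z)\,dz=2\int_0^\infty\log\frac{1-e^{-3v}}{1-e^{-2v}}\,dv=2\Big(\frac12-\frac13\Big)\frac{\pi^2}{6}=\lambda.\qedhere\]
\end{proof}

Define $N$ by $e^{-2qN}=\eta$, so that $\gamma(N)=1$ and $N=\Theta(k/p)$. The \emph{cost} of crossing a line of length $x$ is
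$$h(x):=\max\{-\log\gamma(x),\,0\}.$$
This function is convex and non-increasing, it vanishes for $x\ge N$, and $e^{2h(0)}=1/\eta\le1/p$. We also set
$$\omega(x):=\eta\,e^{2h(x)}\qquad\text{and}\qquad\rho(x):=e^{-h(x)-\omega(x)/2},$$
and note that $\omega(x)\le\omega(0)=1$ and $\rho(x)\le1$. The next lemma says that replacing $-\log\beta$ by $h$ leaves a surplus of $\omega/2$ per line, that the surplus varies slowly, and that we lose little in total.

\begin{lemma}\label{cost}\leavevmode
\begin{enumerate}
\item[$(a)$] $\beta(x)\le\rho(x)$ for $0\le x\le N$.
\item[$(b)$] $\omega(x)\le2\omega(y)$ for $0\le x\le y\le x+3k$.
\item[$(c)$] $\int_0^Nh(x)\,dx\ge\lambda/p-O\big(k^{3/2}/\sqrt p\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{roots} we have $\gamma^2-\beta^2=\eta+u(\gamma-\beta)$. Since $0\le u\le(\gamma+\beta)/2$, this gives
\begin{equation}\label{compare}
\eta\le\gamma^2-\beta^2\le2\eta.
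\end{equation}
For $x\le N$ we have $\omega=\eta/\gamma^2$, so $\beta^2\le\gamma^2(1-\omega)\le\gamma^2e^{-\omega}=\rho^2$, which is $(a)$.

For $(b)$, convexity gives $h(x)-h(y)\le h(0)-h(3k)$, and so by~\eqref{roots},
$$\frac{\omega(x)}{\omega(y)}\le\frac{\gamma(3k)^2}{\eta}\le1+\frac{2u(3k)}{\eta}\le1+\frac{6kq}{\eta}\le2.$$

For $(c)$, by Lemma~\ref{pi} it is enough to show that the integral of $-\log\beta-h$ over $(0,\infty)$ is $O(\eta k/p)$. Since $\beta^2=u(1+\beta-u)\ge u$, the interval $(0,1]$ contributes $O(k)$. On $[1,N]$, by~\eqref{compare}, the integrand is
$$\frac12\log\frac{\gamma^2}{\beta^2}\le\frac{\eta}{\beta^2}\le\frac{\eta}{u}\le\eta\Big(1+\frac1{qx}\Big),$$
which contributes $O(\eta k/p)$. Finally, \eqref{roots} can be written as $(1-\beta)(1+\beta-u)=(1-u)^2$, so $1-\beta\le e^{-2qx}$. On $[N,\infty)$ the integrand is therefore at most $2e^{-2qx}$, which contributes $\eta/q$.
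\end{proof}

\begin{defn}
The \emph{cost} of a rectangle $R$ with $\dim(R)=(a,b)$ is
$$\Phi(R)=\Phi(a,b):=\int_0^ah(x\wedge b)\,dx+\int_0^bh(y\wedge a)\,dy.$$
\end{defn}

Thus $\Phi$ is symmetric, and
\begin{equation}\label{Phi}
\Phi(a,b)=2\int_0^ah(x)\,dx+(b-a)h(a)\qquad\text{if }a\le b.
\end{equation}

\begin{lemma}\label{potential}\leavevmode
\begin{enumerate}
\item[$(a)$] $\Phi(a+s,b+t)\le\Phi(a,b)+sh(b)+th(a)$ for $s,t\ge0$.
\item[$(b)$] If $(S,T)$ is a splitting of $U$, then $\Phi(U)\le\Phi(S)+\Phi(T)+\log(1/p)$.
\item[$(c)$] If $\lg(U)\ge N$, then $\Phi(U)\ge2\int_0^Nh(x)\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The function $\Phi$ is continuous and piecewise smooth. By~\eqref{Phi}, its derivative in $a$ is $h(b)$ when $a>b$, and is $h(a)+(b-a)h'(a)$ when $a<b$. The latter is at most $h(b)$, by convexity. By symmetry, the increment of $\Phi$ is at most $sh(b)+th(a+s)\le sh(b)+th(a)$.

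$(b)$ Let $U$, $S$ and $T$ have dimensions $(a,b)$, $(a_1,b_1)$ and $(a_2,b_2)$. Since $h$ is non-negative and non-increasing, $a\le a_1+a_2+1$ and $b_1,b_2\le b$, we have
$$\int_0^ah(x\wedge b)\,dx\le\int_0^{a_1}h(x\wedge b_1)\,dx+\int_0^{a_2}h(x\wedge b_2)\,dx+h(0).$$
Add the corresponding inequality for the heights, and recall that $2h(0)\le\log(1/p)$.

$(c)$ Let $a\le b$ be the side-lengths of $U$. Then $h(b)=0$, so $2\int_a^bh\le(b-a)h(a)$ by convexity. Now use~\eqref{Phi}.
\end{proof}

\section{A lemma on frames}\label{framesec}

Let $U\subset R$ be rectangles, with $\dim(U)=(a,b)$ and $\dim(R)=(a+s,b+t)$. We measure the width of the frame $R\setminus U$ by
$$d(U,R):=s\,\omega(b)+t\,\omega(a).$$
Let $F(U,R)$ be the event that there is no double gap among the $s$ columns of $R$ which miss $U$, nor among the $t$ rows of $R$ which miss $U$. This event depends only on $A\cap(R\setminus U)$, and it is implied by $I(R)$.

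\begin{lemma}\label{frame}
If $\lg(R)\le N$ and $d:=d(U,R)\le8k$, then
$$\Pr_p\big(F(U,R)\big)\le p^{-1}\exp\big(\Phi(U)-\Phi(R)-d/4\big).$$
\end{lemma}

\begin{proof}
Call the $st$ sites which lie both in one of the $s$ columns and in one of the $t$ rows \emph{corner sites}. Condition on their states, and suppose that $j$ of them belong to $A$. At least $s-j$ of the $s$ columns contain none of these $j$ sites, and such columns form at most $j+2$ runs of consecutive columns. Each of them has $b$ unexamined sites, so by Lemmas~\ref{gaps} and~\ref{cost}$(a)$, the conditional probability that none of the runs has a double gap is at most $\rho(b)^{s-2j-2}$. The rows depend on other unexamined sites, and give an independent factor of at most $\rho(a)^{t-2j-2}$. Put $K=(\rho(a)\rho(b))^{-2}$. The mean of $K^j$ is $(1-p+pK)^{st}\le e^{pstK}$, and so
$$\Pr_p\big(F(U,R)\big)\le Ke^{pstK}\rho(b)^s\rho(a)^t=K\exp\big(pstK-sh(b)-th(a)-d/2\big).$$
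Now $\rho^{-2}=e^{\omega}\omega/\eta\le e\omega/\eta$ and $\eta^2=64kp$, so $K\le\omega(a)\omega(b)/(8kp)$. Hence $K\le1/p$, and
$$pstK\le\frac{s\omega(b)\cdot t\omega(a)}{8k}\le\frac{d^2}{32k}\le\frac d4.$$
Lemma~\ref{potential}$(a)$ completes the proof.
\end{proof}

\section{Splittings}\label{splitsec}

For increasing events $\B$ and $\C$, let $\B\circ\C$ be the event that $A$ has two disjoint subsets, one belonging to $\B$ and the other to $\C$. We use the following inequality from~\cite{vBK}.

\begin{vBKlemma}
If $\B$ and $\C$ are increasing events depending on finitely many sites, then $\Pr_p(\B\circ\C)\le\Pr_p(\B)\Pr_p(\C)$.
\end{vBKlemma}

The next lemma is Proposition~30 of~\cite{Hol}, and its proof is the rectangles process of~\cite{AL}.

\begin{lemma}\label{split}
If $U$ is an internally spanned rectangle with more than one site, then $I(S)\circ I(T)$ holds for some splitting $(S,T)$ of $U$.
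\end{lemma}

\begin{proof}
If two rectangles are at distance at most $2$, then the closure of their union is the smallest rectangle containing both. A union of rectangles at mutual distances at least $3$ is its own closure. Now partition $A\cap U$ into singletons, and repeatedly unite two parts whose closures are at distance at most $2$. The closure of each part is always a rectangle. When the process stops, the union of these rectangles is $[A\cap U]=U$, which is connected, so there is only one of them. Consider the first step that creates a part with closure $U$, and let $S$ and $T$ be the closures of the two parts united at that step.
\end{proof}

Call a rectangle $R$ \emph{large} if $\phi(R)\ge3k$.

\begin{lemma}\label{dich}
If $R$ is large and internally spanned, then at least one of the following holds.
\begin{enumerate}
\item[$(i)$] There is an internally spanned rectangle $S\subset R$ with $k\le d(S,R)\le8k$.
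\item[$(ii)$] There are a rectangle $U\subset R$ with $d(U,R)<k$, and a splitting $(S,T)$ of $U$ into large rectangles, such that $I(S)\circ I(T)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be minimal among the internally spanned rectangles in $R$ with $d(U,R)<k$; note that $R$ itself is such a rectangle. If $U$ were a single site, then Lemma~\ref{cost}$(b)$ would give $d(U,R)=(\phi(R)-2)\omega(1)\ge(3k-2)/2\ge k$. So we may take the splitting $(S,T)$ of $U$ given by Lemma~\ref{split}.

If $S$ and $T$ are both large, then $(ii)$ holds. Suppose instead that $T$, say, is not large. Then each side of $U$ exceeds the corresponding side of $S$ by at most $\phi(T)<3k$. By Lemma~\ref{cost}$(b)$, and since $\omega\le1$, it follows that
$$d(S,R)\le2d(U,R)+6k\le8k.$$
As $d(S,R)\ge k$ by the minimality of $U$, we have $(i)$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proofsec}

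\subsection{The lower bound}

For a rectangle $R$, write $Q(R):=e^{\Phi(R)}\,\Pr_p(I(R))$. If $(S,T)$ is a splitting of $U$, then by Lemma~\ref{potential}$(b)$ and the van den Berg--Kesten Lemma,
\begin{equation}\label{merge}
e^{\Phi(U)}\,\Pr_p\big(I(S)\circ I(T)\big)\le p^{-1}Q(S)Q(T).
\end{equation}

\begin{prop}\label{induction}
Let $R$ be a rectangle with $\lg(R)\le N$. Then $Q(R)\le p^{-2}$, and if $R$ is large then $Q(R)\le p^{13}$.
\end{prop}

\begin{proof}
If $R$ is not large, let $U$ be any single site of $R$. Then $d(U,R)\le3k$ and $I(R)\subset F(U,R)$, so Lemma~\ref{frame} gives $Q(R)\le p^{-1}e^{\Phi(U)}\le p^{-1}e^{2h(0)}\le p^{-2}$.

Now let $R$ be large, and assume the proposition for all rectangles properly contained in $R$. There are at most $N^4\le p^{-5}$ of these. If $I(R)$ holds, then by Lemma~\ref{dich} either $I(S)\cap F(S,R)$ holds for some $S$ with $k\le d(S,R)\le8k$, or $(I(S)\circ I(T))\cap F(U,R)$ holds for some splitting $(S,T)$, into large rectangles, of some $U$ with $d(U,R)<k$. In each case the two events intersected depend on disjoint sets of sites, and so are independent. Hence, by Lemma~\ref{frame} and~\eqref{merge},
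\begin{align*}
Q(R)&\le\sum_Sp^{-1}e^{-k/4}Q(S)+\sum_{(S,T)}p^{-2}Q(S)Q(T)\\
&\le p^{-5}\cdot p^{-1}\cdot p^{25}\cdot p^{-2}+p^{-10}\cdot p^{-2}\cdot p^{26}\;=\;p^{17}+p^{14}\;\le\;p^{13}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $p=\lambda/\log n-C(\log\log n/\log n)^{3/2}$, and note that $n>N$. Suppose that $[n]^2$ is internally spanned, and let $U\subset[n]^2$ be a minimal internally spanned rectangle with $\lg(U)>N$. By Lemma~\ref{split}, $I(S)\circ I(T)$ holds for some splitting $(S,T)$ of $U$, and $\lg(S),\lg(T)\le N$ by minimality. There are $O(n^2N^6)\le n^2p^{-7}$ choices for $(S,T)$. By~\eqref{merge} and Proposition~\ref{induction}, each has probability at most $p^{-5}e^{-\Phi(U)}$. Lemmas~\ref{potential}$(c)$ and~\ref{cost}$(c)$ now give
$$\Pr_p\big(I([n]^2)\big)\le n^2p^{-12}\exp\Big(-2\int_0^Nh(x)\,dx\Big)\le n^2\exp\Big(-\frac{2\lambda}{p}+O\Big(\frac{k^{3/2}}{\sqrt p}\Big)\Big).$$
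Put $M=(\log\log n)^{3/2}\sqrt{\log n}$. Then $\lambda/p\ge\log n+CM/\lambda$, while $k^{3/2}/\sqrt p=O(M)$ for large $n$, with an implicit constant that does not depend on $C$. So the probability tends to zero if $C$ is large enough.
\end{proof}

\subsection{The upper bound}

Following~\cite{GH1}, we let a nearly square rectangle grow from a corner, and allow it to make a detour when it meets a double gap. Put $m=\lceil p^{-3}\rceil$ and $R(a,b)=\{1,\ldots,a\}\times\{1,\ldots,b\}$.

\begin{prop}\label{growth}
There is a constant $c_0>0$ such that the closure of $A\cap[2m]^2$ contains $[m]^2$ with probability at least $\exp(-2\lambda/p+c_0/\sqrt p)$.
\end{prop}

\begin{proof}
Let $f(a,b)$ be the probability that the closure of $R(a,b)\cup(A\cap[2m]^2)$ contains $[m]^2$. This event depends only on the sites outside $R(a,b)$, and $f$ is symmetric.

Suppose that $a\le b\le a+2$ and $a<m$, and that $R(a,b)$ is infected. Write $u=u(b)$, and consider the next two columns of height $b$ on the right. With probability $u$ the first is occupied, and then $R(a+1,b)$ is infected. With probability $u(1-u)$ the first is empty and the second is occupied, and then $R(a+2,b)$ is infected. If
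\begin{equation}\label{window}
1/p\le a\le b\le3/p,
\end{equation}
then for each integer $3\le t\le p^{-1/2}$ we also consider the event $E_t$ that
\begin{itemize}
\item both columns are empty, and the lowest site $(a+2,y)\in A$ with $y\ge1$ has $y=b+t$;
\item the top $t$ rows of $R(a,b+t)$ have no double gap, and the last is occupied;
\item the rightmost $t-2$ columns of $R(a+t,b+t)$ have no double gap, and the last is occupied.
\end{itemize}
On $E_t$ the infection fills $R(a,b+t)$, then $R(a+2,b+t)$, and then $R(a+t,b+t)$. The three conditions are independent, so by Lemma~\ref{gaps} and~\eqref{window},
$$\Pr_p(E_t)\ge p(1-p)^{2b+t-1}\cdot u(a)\beta(a)^{t-1}\cdot u(b+t)\beta(b+t)^{t-3}\ge c_1p\,\beta(a)^{2t},$$
for an absolute constant $0<c_1<1$. All of the events considered are pairwise disjoint, and each depends only on the sites of the rectangle that it infects. Therefore
\begin{equation}\label{rec}
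f(a,b)\ge uf(a+1,b)+u(1-u)f(a+2,b)+c_1p\sum_t\beta(a)^{2t}f(a+t,b+t),
\end{equation}
where the sum is omitted unless~\eqref{window} holds.

Let $\delta=c_1e^{-5}\sqrt p/4$, and for integers $r\ge2$ define
$$V(r):=\prod_{i\ge r}\beta\Big(\frac{i-1}{2}\Big)\qquad\text{and}\qquad\theta(r):=\exp\Big(\delta\,\big|\{i\in\ZZ:i\ge r,\ 3/p\le i\le4/p\}\big|\Big).$$
We claim that $f(a,b)\ge V(a+b)\theta(a+b)$ whenever $|a-b|\le2$. This is clear if $a,b\ge m$, since then $f(a,b)=\theta(a+b)=1$. We use downward induction on $r=a+b$, and may assume that $a\le b$ and $a<m$. Since $\beta$ is increasing, we have
$$V(r+j)\ge V(r)\beta(b)^{-j}\quad(j=1,2)\qquad\text{and}\qquad V(r+2t)\ge V(r)\beta(b+t)^{-2t}.$$
Since $\beta$ is concave and $\beta(0)=0$, under~\eqref{window} we also have
$$\Big(\frac{\beta(b+t)}{\beta(a)}\Big)^{2t}\le\Big(\frac{b+t}{a}\Big)^{2t}\le(1+2tp)^{2t}\le e^4.$$
By~\eqref{roots}, $u/\beta(b)+u(1-u)/\beta(b)^2=1$. So~\eqref{rec} and the induction hypothesis give
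$$\frac{f(a,b)}{V(r)}\ge\theta(r+2)+c_1e^{-4}p\sum_t\theta(r+2t).$$
If $\theta(r+2)=\theta(r)$, then we are done. Otherwise $3/p-1\le r\le4/p$, so~\eqref{window} holds, and the sum has at least $p^{-1/2}/2$ terms, each at least $e^{-2t\delta}\theta(r)\ge e^{-1}\theta(r)$. The right-hand side is then at least $\theta(r)(e^{-2\delta}+2\delta)\ge\theta(r)$, and the claim follows.

The probability in the proposition is at least $pf(1,1)\ge pV(2)\theta(2)$. By Lemma~\ref{pi} and the monotonicity of $\beta$, we have $V(2)\ge e^{-2\lambda/q}\ge e^{-2\lambda/p}$. Since $\theta(2)\ge e^{\delta(1/p-1)}$, any $c_0<c_1e^{-5}/4$ will do.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $p=\lambda/\log n-c(\log n)^{-3/2}$. The square $[n]^2$ contains $\lfloor n/2m\rfloor^2$ disjoint translates of $[2m]^2$, and
$$\Big\lfloor\frac{n}{2m}\Big\rfloor^2\exp\Big(-\frac{2\lambda}{p}+\frac{c_0}{\sqrt p}\Big)=\exp\Big(\Big(\frac{c_0}{\sqrt\lambda}-\frac{2c}{\lambda}+o(1)\Big)\sqrt{\log n}\Big)\to\infty$$
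if $c$ is small enough. By Proposition~\ref{growth} and independence, with probability tending to $1$ the closure of $A\cap[n]^2$ contains an $m\times m$ square. Moreover, with probability at least $1-2n^2e^{-pm}\to1$, every horizontal or vertical segment of $m$ sites in $[n]^2$ is occupied. When both events hold, the square grows one line at a time until it fills $[n]^2$.
\end{proof}

\section{Extensions and open questions}\label{Qsec}

In the modified model, a site is infected once it has both a horizontal and a vertical infected neighbour. The method of~\cite{GHM} does not apply to this model, because the estimate for seeds is not available. Conjecture~2 of that paper, that the second term is again $-(\log n)^{-3/2+o(1)}$, was proved only recently, in a much more precise form, in~\cite{HMT}.

Our proof of the lower bound makes no use of that estimate, and we indicate the changes which adapt it to the modified model. Double gaps become single empty lines, and rectangles merge when they are at $\ell^\infty$-distance at most $1$. One takes $\beta=u$, $\gamma=u+\eta$, $e^{-qN}=\eta$ and $\omega=\eta e^{h}$, and $\lambda$ becomes $\pi^2/6$. In Lemma~\ref{frame} the conditional probability is now at most $\rho(b)^{s-j}\rho(a)^{t-j}$, so one takes $K=(\rho(a)\rho(b))^{-1}$, which satisfies the same bound as before.

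For the modified model the second term really does contain a factor of $\log\log n$, as was discovered by Hartarsky~\cite{Ha}. An argument which treats the two models alike therefore cannot remove this factor entirely, and so cannot recover the theorem of~\cite{HM}. It would be interesting to know how much must be added to do so.

\begin{prob}
Is there a comparably short inductive proof that $p_c([n]^2,2)\ge\lambda/\log n-O\big((\log n)^{-3/2}\big)$?
\end{prob}

\end{document}
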